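\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,chemarr,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Time-dependent distributions of arbitrary reaction networks as mixtures of product-form Poissons}
\author{Claude}
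\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stochastic reaction network started from a product of Poisson distributions keeps that form only under a balancing condition that forces its deterministic dynamics to be linear. We ask what replaces the product form for all other networks. Gardiner's Poisson representation proposes an answer: average the product form over a diffusion of complex means. Its derivation is formal, and it is known to give wrong answers for some nonlinear models. We prove that, once the paths leaving a tube around the deterministic solution are discarded, the representation holds on bounded time intervals with a total variation error that is \emph{exponentially} small in the volume. The result covers every mass action network and every choice of rate constants, with complexes of order three or more handled by complex jumps. The exponential order is optimal. It follows that $O(\log^d(1/\varepsilon))$ product-form terms give the distribution of $d$ species to accuracy $\varepsilon$, however large the volume. We also obtain moments and transition probabilities from a fixed initial state, over exponentially long times if the deterministic solution tends to a linearly stable positive equilibrium.
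\end{abstract}

\section{Introduction}

When fluctuations matter, a reaction network with $d$ species is modeled by a continuous-time Markov chain $X_t$ on $\Z^d_{\ge0}$, whose distribution solves the chemical master equation. The stationary theory of these chains is well developed. Complex balanced models are the ones with product-form Poisson stationary distributions \cite{ACK,CW}, and recent preprints establish positive recurrence for all weakly reversible models \cite{CCu,Peng}.

Far less is known about time-dependent distributions. If every complex has at most one molecule, then a product of Poissons remains one for all time \cite{GC,JH}. Anderson, Schnoerr, and Yuan \cite{ASY} found all models with this property: they are those satisfying a ``dynamical and restricted'' (DR) complex balance condition. They also showed that this condition makes the deterministic dynamics linear. No truly nonlinear transient is therefore described by a single product of Poissons.

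Here we ask whether a \emph{mixture} will do. Given an arbitrary network in a volume $V$, is there an explicit process $U_t$ for which
\begin{equation}\label{eq:PR}
\PP(X_t=x)=\EE\left[\prod_{j=1}^d e^{-VU_{t,j}}\frac{(VU_{t,j})^{x_j}}{x_j!}\right]?
\end{equation}
Gardiner and Chaturvedi proposed such a formula in 1977 \cite{GC}. In its general form, the positive Poisson representation \cite{DGW,Gardiner}, the process $U$ is a diffusion in $\CC^d$. Its equation is also the Langevin equation with imaginary noise that arises in Doi--Peliti field theory \cite{DFHK,Wiese}. The representation motivated \cite{ASY}, where it is noted to lack a mathematical justification and is not used in the proofs. The obstacle is real. The derivation drops boundary terms, and for nonlinear networks the resulting formula can be false \cite{DFHK,Drummond,Wiese}.

We show that one modification makes \eqref{eq:PR} exponentially accurate for every network: discard the paths of $U$ that leave a suitable tube around the deterministic solution. Our main results are the following.
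\begin{enumerate}[(1)]
\item On a bounded time interval, the total variation error is controlled by the probability of the discarded paths, and is at most $Ce^{-\gamma V}$ (Theorem \ref{thm:main}). Nothing is assumed about the reaction graph, the orders of the complexes, or the rate constants.
\item The distribution is within $\varepsilon$ of a mixture of $C\log^d(1/\varepsilon)$ products of Poissons with complex means, with $C$ independent of $V$. This holds for $\varepsilon\ge e^{-\gamma V}$ in general, and for all $\varepsilon$ and all $V\ge1$ if the network is binary (Theorem \ref{thm:finite}).
\item The same process gives moments and transition probabilities from a fixed initial state, again with exponentially small error. If the deterministic solution tends to a linearly stable positive equilibrium, it does so for exponentially long times (Theorem \ref{thm:long}).
\end{enumerate}

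To our knowledge, these are the first error bounds for the Poisson representation of a general nonlinear network. The error bounds for the usual approximations are only algebraic in $1/V$. This is so for the chemical Langevin equation \cite{Kurtz,GTS} and for any fixed truncation of the system size expansion \cite{TG}. Short sums of product-form terms underlie low-rank methods for the master equation \cite{JH2}, but the rank bounds we know of concern special models, such as those with product-form stationary distributions \cite{KS}. Our constants depend on the network and on the deterministic solution and, as in \cite{ASY}, all initial concentrations are taken to be positive.

Section \ref{sec:model} sets up the two models. Section \ref{sec:results} recalls the formal representation, extends it to complexes of any order, and states and proves the theorems. Section \ref{sec:examples} gives examples and matching lower bounds. The technical lemmas are proved in the appendices.

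\section{Mathematical model}\label{sec:model}

\begin{definition}
A \emph{reaction network} consists of species $S_1,\dots,S_d$, a finite set of \emph{complexes} in $\Z^d_{\ge0}$, and finitely many \emph{reactions} $y_k\to y_k'$ between distinct complexes. Reaction $k$ has a rate constant $\kappa_k>0$ and a reaction vector $\zeta_k=y_k'-y_k$. The network is \emph{binary} if $\|y\|_1\le2$ for every complex $y$.
\end{definition}

We write $|\cdot|$ for the Euclidean norm on $\CC^d$. For $\alpha\in\Z^d_{\ge0}$ we use the multi-index notation $u^\alpha$, $\alpha!$, $\partial^\alpha$, and put $(x)_\alpha=\prod_jx_j(x_j-1)\cdots(x_j-\alpha_j+1)$.

\medskip
\noindent\textbf{Markov chain model.} In a volume $V\ge1$, the chain $X$ has generator
\[
\A F(x)=\sum_k\lambda_k(x)\big(F(x+\zeta_k)-F(x)\big),\qquad
\lambda_k(x)=\kappa_kV^{1-\|y_k\|_1}(x)_{y_k}.
\]
The model of \cite{ASY} is the case $V=1$. We allow explosion, after which $X$ sits in a cemetery state where all functions vanish. Put $P(x,t)=\PP(X_t=x)$ and $P_tF(x)=\EE_xF(X_t)$. For bounded $F$ we have $|P_tF|\le\sup|F|$ and the backward equation $\partial_tP_tF=\A P_tF$.

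\medskip
\noindent\textbf{Deterministic model.} The concentrations solve
\begin{equation}\label{eq:ode}
c'(t)=A(c(t)),\qquad A(u)=\sum_k\kappa_ku^{y_k}\zeta_k,\qquad c(0)=\tilde c\in\R^d_{>0}.
\end{equation}
The solution stays positive as long as it exists. We work on a time interval $I$ on which $c$ remains in a compact subset of $\R^d_{>0}$, and set $c_*=\inf_{t\in I}\min_jc_j(t)>0$.

\begin{definition}[\cite{ASY}]
The \emph{DR condition} holds at time $t$ if the net flux
\[
J_z(u)=\sum_{k:y_k'=z}\kappa_ku^{y_k}-\sum_{k:y_k=z}\kappa_ku^{y_k}
\]
vanishes at $u=c(t)$ for every complex $z$ with $\|z\|_1\ge2$.
\end{definition}

The letters $C,K,\gamma$ denote positive constants that may change from line to line. They never depend on $V$ or on $t\in I$.

\section{Motivation and results}\label{sec:results}

\subsection{Motivation from the physics literature}

For $u\in\CC^d$, and $F$ of at most polynomial growth, define
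\[
\Po(x;Vu)=\prod_{j=1}^de^{-Vu_j}\frac{(Vu_j)^{x_j}}{x_j!},\qquad
\widehat F(u)=\sum_{x\in\Z^d_{\ge0}}F(x)\Po(x;Vu).
\]
The weights $\Po(x;Vu)$ sum to one, and $\widehat F$ is entire. With $u^+=(|u_1|,\dots,|u_d|)$ we have
\begin{equation}\label{eq:norm}
|\Po(x;Vu)|=W(u)\,\Po(x;Vu^+),\qquad
W(u):=e^{V\sum_j(|u_j|-\re u_j)}\le e^{V|u-c(t)|^2/(2c_*)}
\end{equation}
for all $t\in I$. The inequality holds because $|w-c|^2\ge2c(|w|-\re w)$ for $w\in\CC$ and $c>0$.

Shifting the summation index shows that the transform of $x\mapsto(x)_yF(x-y+y')$ is $(Vu)^y\prod_j(1+\partial_j/V)^{y'_j}\widehat F$. Expanding the product gives
\begin{equation}\label{eq:L}
\widehat{\A F}=L\widehat F,\qquad
L=\sum_{\alpha\ne0}V^{1-\|\alpha\|_1}\frac{B_\alpha(u)}{\alpha!}\partial^\alpha,\qquad
B_\alpha(u)=\sum_k\kappa_ku^{y_k}\big((y_k')_\alpha-(y_k)_\alpha\big).
\end{equation}
The sum defining $L$ is finite and $B_{e_j}=A_j$. Let $B$ be the symmetric matrix with entries $B_{ij}=B_{e_i+e_j}$. The relation $B_\alpha=\sum_z(z)_\alpha J_z$ is triangular, so the DR condition at time $t$ says exactly that $B_\alpha(c(t))=0$ whenever $\|\alpha\|_1\ge2$.

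For a binary network $L$ has order two, which suggests the It\^o equation
\begin{equation}\label{eq:sde}
dU_t=A(U_t)\,dt+V^{-1/2}b(U_t)\,dw_t,\qquad bb^T=B,
\end{equation}
with $w$ a real Brownian motion. Since $B$ need not be positive semidefinite, $b$ and $U$ are complex. A square root always exists, for instance the $d\times2d$ matrix $b=\frac12[\,\Id+B,\ \ii(\Id-B)\,]$.

The formal derivation of \eqref{eq:PR} integrates by parts over $\CC^d$. However, a nonlinear polynomial flow can carry complex points to infinity in finite time, so $U_t$ can have heavy tails, and the boundary terms need not vanish. It has been conjectured that such escaping trajectories are what causes the errors; see \cite{GGD,Drummond}. In the analogous problem in quantum optics, the errors are reported to be exponentially suppressed by damping \cite{DD}. These observations suggest the following statement, whose wording is ours.

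\begin{conjecture}\label{conj}
For every binary network, if the paths of \eqref{eq:sde} that stray from $c(t)$ are discarded, then the error in \eqref{eq:PR} on a bounded time interval is controlled by the probability of straying, and is exponentially small in $V$.
\end{conjecture}

We will prove this for networks of any order. To do so, we realize the higher derivatives in $L$ by jumps. Fix any measurable, locally bounded $b$ with $bb^T=B$, and denote its columns by $b_l$. For $\theta\in[0,2\pi]^d$ let $e^{\ii\theta}=(e^{\ii\theta_1},\dots,e^{\ii\theta_d})$ and
\[
\nu(u,\theta)=2\sum_{\|\alpha\|_1\ge3}\Big(|B_\alpha(u)|+\re\big(B_\alpha(u)e^{-\ii\alpha\cdot\theta}\big)\Big)\ge0.
\]

\begin{definition}
A \emph{Gardiner process} is a c\`adl\`ag solution $U$, on $\CC^d=\R^{2d}$, of the martingale problem for
\[
\G\varphi(u)=D\varphi(u)[A(u)]+\frac1{2V}\sum_lD^2\varphi(u)[b_l(u),b_l(u)]
+V\!\int\!\Big(\varphi\big(u+\tfrac{e^{\ii\theta}}V\big)-\varphi(u)\Big)\nu(u,\theta)\frac{d\theta}{(2\pi)^d},
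\]
run until it leaves a ball containing all the regions under consideration.
\end{definition}

If $b$ is continuous, such a process exists: multiply $\G$ by a cutoff function and apply the existence theorem for operators satisfying the positive maximum principle \cite[Theorem 4.5.4]{EK}. We never need uniqueness. For a binary network $\nu=0$, and $U$ is a weak solution of \eqref{eq:sde}.

For $\alpha\in\Z^d_{\ge0}$, the average of $e^{\ii\alpha\cdot\theta}\nu(u,\theta)$ over $\theta$ is $B_\alpha(u)$ if $\|\alpha\|_1\ge3$, and is zero if $\|\alpha\|_1\in\{1,2\}$. Thus the jumps have mean zero, and Taylor expansion gives
\begin{equation}\label{eq:GL}
\G\varphi=L\varphi\quad\text{for every entire function }\varphi.
\end{equation}

\subsection{Main results}

Our first theorem proves Conjecture \ref{conj} and removes the restriction to binary networks.

\begin{theorem}\label{thm:main}
Consider any reaction network, and suppose that the solution of \eqref{eq:ode} exists on $I=[0,T]$. Let $X_0$ have distribution $\Po(\cdot\,;V\tilde c)$, and let $U$ be a Gardiner process with $U_0=\tilde c$. For every $\beta\in(0,1)$ there are $\Lambda,C,r_0>0$ such that, for all $V\ge1$, $r\in(0,r_0]$, and $t\le T$, the exit time
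\[
\tau=\inf\{s\in I:|U_s-c(s)|\ge re^{\Lambda s}\}
\]
satisfies
\begin{equation}\label{eq:main}
\sum_x\Big|P(x,t)-\EE\big[\Po(x;VU_t);\,\tau>t\big]\Big|\le C\,\PP(\tau\le t)^\beta
\qquad\text{and}\qquad\PP(\tau\le T)\le Ce^{-Vr^2}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:lower}
The mixture in \eqref{eq:main} has total mass $\PP(\tau>t)$. If $X$ is non-explosive, the error is therefore at least $\PP(\tau\le t)$. So the escape probability, which can be observed in a simulation of $U$, controls the error from both sides. \hfill$\triangle$
\end{remark}

\begin{remark}\label{rem:DR}
If the DR condition holds on $I$, choose $b$ to vanish wherever $B$ does. Then $U_t=c(t)$ is a Gardiner process, $\tau=\infty$, and the error is zero. This recovers the sufficiency half of \cite[Theorem 3.1]{ASY}. \hfill$\triangle$
\end{remark}

Under the DR condition one product of Poissons is enough. In general, a number that does not grow with the volume is enough.

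\begin{theorem}\label{thm:finite}
In the setting of Theorem \ref{thm:main} there are $C,\gamma>0$ with the following property. For all $V\ge1$, $t\le T$, and $e^{-\gamma V}\le\varepsilon\le\frac12$, there are $N\le C\log^d(1/\varepsilon)$ points $u^{(n)}\in\CC^d$ and weights $p_n\ge0$ summing to one such that
\[
\sum_x\Big|P(x,t)-\sum_{n=1}^Np_n\Po(x;Vu^{(n)})\Big|\le\varepsilon.
\]
If the network is binary, this holds for all $V\ge1$ and all $\varepsilon\in(0,\frac12]$.
\end{theorem}

We next allow long times and fixed initial states. Suppose that either $I=[0,T]$, or that $I=[0,\infty)$ and $c(t)$ converges to a positive equilibrium at which all eigenvalues of the Jacobian $DA$ have negative real part. (The second case excludes conservation laws.) Then there are norms $|v|_t=(v^*Q(t)v)^{1/2}$, with $Q$ real, symmetric, and $C^1$, and constants $q\ge1$, $\omega\in(0,\log2]$, and $\rho_0\in(0,1/q]$, such that $q^{-1}|v|\le|v|_t\le q|v|$ and
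\begin{equation}\label{eq:contract}
v^*Q'(t)v+2\re v^*Q(t)\big(A(c(t)+v)-A(c(t))\big)\le-2\omega|v|_t^2\qquad\text{for }|v|_t\le\rho_0.
\end{equation}
To see this, put $M_t=DA(c(t))$. By Taylor's theorem it suffices that $Q'+QM_t+M_t^TQ\le-3\omega Q$. On $[0,T]$, take $Q=e^{-2\Lambda t}\Id$ with $\Lambda$ large. On $[0,\infty)$, Lyapunov's equation gives a positive definite $Q_\infty$ and a time $t_1$ with $Q_\infty M_t+M_t^TQ_\infty\le-\Id$ for $t\ge t_1$. Take $Q=e^{\psi(t)}Q_\infty$, where $\psi$ is bounded and nonincreasing and $\psi'$ is sufficiently negative on $[0,t_1]$. We fix such norms.

A fixed state is itself a mixture of complex Poissons. Let $\chi=2e^{\ii\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on $[0,2\pi]$, so that $\EE e^{z\chi}=1+z$. Let $\Xi(x)$ have independent coordinates, the $j$th being a sum of $x_j$ independent copies of $\chi$. Then $\EE\exp(\sum_j(z_j-1)\Xi_j(x))=z^x$. Comparing coefficients shows that, for $F$ of polynomial growth,
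\begin{equation}\label{eq:Xi}
F(x)=\EE\widehat F(\Xi(x)/V).
\end{equation}
We consider two kinds of initial condition:
\[
\text{(P)}\quad X_0\sim\Po(\cdot\,;V\tilde c),\ \ U_0=\tilde c;\qquad\qquad
\text{(D)}\quad X_0=\lfloor V\tilde c\rfloor,\ \ U_0=\Xi(X_0)/V.
\]
Finally, let $\Gamma\subset\Z^d$ be the group generated by the reaction vectors, let $d'$ be its rank, and let $\Pi:\R^d\to\R^{d'}$ be a linear map taking $\Gamma$ isomorphically onto $\Z^{d'}$.

\begin{theorem}\label{thm:long}
Consider any reaction network, with $I$ as above and initial condition {\rm(P)} or {\rm(D)}. Fix $t_0>0$. For every sufficiently small $r>0$ there are $C,\gamma,\eta>0$ such that the following hold for all $V\ge1$ and $t\in I$, where $\tau=\inf\{s\in I:|U_s-c(s)|_s\ge r\}$.
\begin{enumerate}[(i)]
\item Suppose $|F|\le1$ and $F(x)=f(x/V)$ whenever $|x/V-c(t)|<1$, where $f$ is holomorphic with $|f|\le1$ on the complex unit ball about $c(t)$. Then
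\[
\big|\EE F(X_t)-\EE[\widehat F(U_t);\tau>t]\big|\le C(1+t)e^{-\gamma V}.
\]
\item For each $\alpha\in\Z^d_{\ge0}$ there is a constant $C_\alpha$ with
\[
\Big|\EE\big[V^{-\|\alpha\|_1}(X_t)_\alpha;\,|X_t/V-c(t)|<1\big]-\EE[U_t^\alpha;\tau>t]\Big|\le C_\alpha(1+t)e^{-\gamma V}.
\]
\item If $t\ge t_0$ and $X_0-x\in\Gamma$ almost surely, then, with $\theta=\Pi^T\phi$,
\[
\bigg|P(x,t)-\int_{[-\eta,\eta]^{d'}}e^{-\ii\theta\cdot x}\,
\EE\Big[e^{V\sum_jU_{t,j}(e^{\ii\theta_j}-1)};\tau>t\Big]\frac{d\phi}{(2\pi)^{d'}}\bigg|\le C(1+t)e^{-\gamma V}.
\]
\end{enumerate}
\end{theorem}

Under (D), part (iii) covers every reachable state. When $I=[0,\infty)$, all three errors stay exponentially small up to time $e^{\gamma V/2}$.

The proofs start from an exact formula for the boundary term. Interpolating between two evolutions in this way is also the basis of the correctness arguments for the complex Langevin method \cite{ASS}. The work lies in bounding the term that results.

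\begin{prop}\label{prop:dual}
Let $U$ be a Gardiner process, and let $\tau$ be a stopping time such that $\sup_{s\le t}|U_{s\wedge\tau}|$ is bounded by a constant. For bounded $F$, put $g(s,u)=\widehat{P_{t-s}F}(u)$. Then $g(s\wedge\tau,U_{s\wedge\tau})$, $s\le t$, is a martingale. In particular, under {\rm(P)},
\begin{equation}\label{eq:dual}
\EE F(X_t)=\EE[\widehat F(U_t);\tau>t]+\EE\big[\widehat{P_{t-\tau}F}(U_\tau);\tau\le t\big],
\end{equation}
and the sum in \eqref{eq:main} is at most $\EE[W(U_\tau);\tau\le t]$.
\end{prop}

\begin{proof}
The functions $P_sF$ are uniformly bounded, and $\partial_sP_sF=\A P_sF$ is bounded by a polynomial in $x$, uniformly in $s$. The series for $g$ may therefore be differentiated term by term. By \eqref{eq:L} and \eqref{eq:GL}, $\partial_sg=-Lg=-\G g$. Since the stopped process is bounded, Dynkin's formula gives the martingale property. Equating expectations at times $0$ and $t$ gives \eqref{eq:dual}. If $|F|\le1$, then $|g(s,u)|\le W(u)$ by \eqref{eq:norm}, and the last claim follows by taking the supremum over such $F$.
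\end{proof}

The factor $W(U_\tau)$ can be exponentially large, so an exponentially small exit probability is not by itself enough. The point of widening the tube is that it makes a first exit rare enough to beat this factor. We use the following estimate, proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:exp}
Let $\G_Y$ be the generator of $Y=U$ or of $Y=X/V$. Let $S(t)$ be a $C^1$ family of real symmetric matrices with $0\le S(t)\le a\,\Id$, where $0<a\le V$. Put $v=u-c(t)$ and $E(t,u)=\exp(Vv^*S(t)v)$. There is a $K$, independent of $S$ and $a$, such that for $|v|\le\min(1,1/a)$,
\[
\frac{(\partial_t+\G_Y)E}{E}\le V\Big(v^*S'v+2\re v^*S\big(A(u)-A(c(t))\big)+Ka^2|v|^2\Big)+Ka.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K_A$ satisfy $|A(u)-A(c(t))|\le K_A|u-c(t)|$ for $|u-c(t)|\le1$ and $t\le T$. With $K$ from Lemma \ref{lem:exp}, set
\[
p=\frac1{1-\beta},\qquad a=\max\Big(2,\frac p{c_*}\Big),\qquad\Lambda=2K_A+Ka,\qquad r_0=\frac{e^{-\Lambda T}}a,
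\]
and write $R(t)=re^{\Lambda t}\le1/a$. If $V<a$, then $W(U_\tau)$ is bounded by a constant and $e^{-Vr^2}\ge e^{-a}$, so \eqref{eq:main} follows from Proposition \ref{prop:dual} with $C$ large.

Now let $V\ge a$, and define
\[
N(t,u)=\exp\Big(aV\big(|u-c(t)|^2-\tfrac12R(t)^2\big)-Kat\Big).
\]
Lemma \ref{lem:exp} with $S=a\,\Id$ shows that, for $|u-c(t)|\le R(t)$,
\[
(\partial_t+\G)N\le aVN\big((2K_A+Ka)|u-c(t)|^2-\Lambda R(t)^2\big)\le0.
\]
Hence $\EE N(T\wedge\tau,U_{T\wedge\tau})\le e^{-aVr^2/2}\le e^{-Vr^2}$. On $\{\tau\le T\}$ we have $|U_\tau-c(\tau)|\ge R(\tau)$, and so
\[
\EE\big[e^{aV|U_\tau-c(\tau)|^2/2};\tau\le T\big]\le e^{KaT}e^{-Vr^2}.
\]
The integrand is at least one, which gives the bound on $\PP(\tau\le T)$. By \eqref{eq:norm} it is also at least $W(U_\tau)^p$. H\"older's inequality then gives
\[
\EE[W(U_\tau);\tau\le t]\le e^{KaT/p}\,\PP(\tau\le t)^\beta,
\]
and Proposition \ref{prop:dual} completes the proof.
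\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $\ell=\log(1/\varepsilon)\ge\log2$. We first find a point $u_0$ and a probability measure $\mu$ on a compact set $\mathcal K\subset\CC^d$ such that
\begin{equation}\label{eq:mu}
\sum_x\Big|P(x,t)-\int\Po(x;Vu)\,\mu(du)\Big|\le\frac\varepsilon2,\qquad
\sup_{u\in\mathcal K,\ |z|\le2}W\big(u_0+z(u-u_0)\big)\le e^{C\ell}.
\end{equation}

Apply Theorem \ref{thm:main} with $\beta=\frac12$ and $r^2=K_0\ell/V$. This is allowed when $\ell\le\gamma V$, where $\gamma=r_0^2/K_0$. Let $u_0=c(t)$, and let $\mu$ be the law of the variable equal to $U_t$ on $\{\tau>t\}$ and to $u_0$ otherwise. The sum in \eqref{eq:mu} is at most $Ce^{-K_0\ell/2}$, which is at most $\varepsilon/2$ for $K_0$ large. On the support of $\mu$ we have $V|u-u_0|^2\le K_0e^{2\Lambda T}\ell$, so the second bound follows from \eqref{eq:norm}.

Suppose instead that $\ell>\gamma V$ and the network is binary. A reaction that increases $\|x\|_1$ does so by at most two and has $\|y_k\|_1\le1$. The total rate of these reactions is at most $K(V+\|x\|_1)$. Put $h(s)=\frac12e^{-4Ks}$. Since $e^{2h}-1\le4h$ for $0\le h\le\frac12$, the operator $\partial_s+\A$ is nonpositive on $\exp(h(s)(V+\|x\|_1))$. Thus $X$ is non-explosive, and
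\[
\PP(\|X_t\|_1>m)\le e^{CV-h(T)m}\le\varepsilon/4
\]
for some $m\le C\ell$. Let $X'=X_t$ if $\|X_t\|_1\le m$, and $X'=0$ otherwise. Take $u_0=0$ and let $\mu$ be the law of $\Xi(X')/V$. The first bound in \eqref{eq:mu} follows from \eqref{eq:Xi}. On the support of $\mu$ we have $V\|u\|_1\le2m$, so $W(zu)\le e^{8m}$ for $|z|\le2$. This is the second bound.

It remains to discretize $\mu$, which we do as in Tchakaloff's quadrature theorem. Let $|F|\le1$. Apply Cauchy's estimate to $z\mapsto\widehat F(u_0+z(u-u_0))$ on $|z|=2$. It shows that, on $\mathcal K$, the function $\widehat F$ differs from its Taylor polynomial of degree $n$ at $u_0$ by at most $2^{-n}e^{C\ell}$. Choose $n\le C\ell$ so that this is at most $\varepsilon/4$. The real and imaginary parts of the monomials of degree at most $n$ define a continuous map from $\mathcal K$ to a space of dimension $2\binom{n+d}d$, and its $\mu$-average lies in the convex hull of the image. By Carath\'eodory's theorem, some probability measure on at most $2\binom{n+d}d+1\le C\ell^d$ points of $\mathcal K$ has the same average. The integrals of $\widehat F$ against the two measures differ by at most $\varepsilon/2$. Taking the supremum over $F$ proves the theorem.
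\end{proof}

A tube cannot widen forever, so Theorem \ref{thm:long} needs a different idea. We show that for analytic observables the integrand of the boundary term stays \emph{bounded} on a complex neighborhood of $c(s)$ whose size does not depend on $V$. This is the second of the next three lemmas, which are stated in the setting of Theorem \ref{thm:long} and proved in the appendices.

\begin{lemma}\label{lem:exit}
Let $Y=U$ or $Y=X/V$, and fix $r\in(0,\rho_0]$. Given that $|Y_s-c(s)|_s\le r/2$, the probability that $|Y_{s'}-c(s')|_{s'}\ge r$ for some $s'\in[s,t]$ is at most $C(1+t)e^{-\gamma V}$.
\end{lemma}

\begin{lemma}\label{lem:analytic}
There are $\delta,C,\gamma,V_0>0$ with the following property. If $V\ge V_0$, $0\le s\le t\in I$, and $F$ is as in Theorem \ref{thm:long}(i), then $P_{t-s}F=p+H$, where $p$ is a polynomial and
\[
|\widehat p(u)|\le C,\qquad|\widehat H(u)|+|H(x)|\le C(1+t)e^{-\gamma V}
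\]
whenever $|u-c(s)|\le\delta$ and $|x/V-c(s)|\le\delta$. If $s=0$, then also $\EE|\widehat p(U_0)|^2\le C$.
\end{lemma}

\begin{lemma}\label{lem:fourier}
Let $\mathcal K\subset\R^d_{>0}$ and $\Theta\subset\R^d$ be compact. Suppose that for each $\theta\in\Theta$ there is a $k$ with $\theta\cdot\zeta_k\notin2\pi\Z$. For every sufficiently small $h>0$ there are $C,\gamma>0$ such that $|\EE_xe^{\ii\theta\cdot X_h}|\le Ce^{-\gamma V}$ whenever $x/V\in\mathcal K$ and $\theta\in\Theta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:long}]
For bounded $V$ all the quantities in the theorem are bounded, so we may take $V$ large. By the Chernoff and Hoeffding bounds, $X_0/V$ and $U_0$ lie in any fixed neighborhood of $\tilde c$ except with exponentially small probability. Together with Lemma \ref{lem:exit}, this gives
\begin{equation}\label{eq:tau}
\PP(\tau=0)\le Ce^{-\gamma V},\qquad\PP(\tau\le t)\le C(1+t)e^{-\gamma V}.
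\end{equation}

\noindent\emph{Proof of (i).} Take $r\le\min(\rho_0,\delta/(2q))$. Proposition \ref{prop:dual}, applied on the event $\{\tau>0\}$, gives
\[
\EE\big[\widehat{P_tF}(U_0);\tau>0\big]=\EE[\widehat F(U_t);\tau>t]+\EE\big[\widehat{P_{t-\tau}F}(U_\tau);0<\tau\le t\big].
\]
On $\{0<\tau\le t\}$ we have $|U_\tau-c(\tau)|\le qr+\sqrt d/V\le\delta$. By Lemma \ref{lem:analytic}, the last term has modulus at most $C\,\PP(\tau\le t)+C(1+t)e^{-\gamma V}$. Under (P) the left side equals $\EE F(X_t)$, and \eqref{eq:tau} finishes the proof. Under (D), write $P_tF=p+H$ and apply \eqref{eq:Xi} to $p$. This gives
\[
\EE F(X_t)-\EE\big[\widehat{P_tF}(U_0);\tau>0\big]=H(X_0)-\EE[\widehat H(U_0);\tau>0]+\EE[\widehat p(U_0);\tau=0].
\]
Lemma \ref{lem:analytic} bounds the first two terms. By the Cauchy--Schwarz inequality, the third has modulus at most $C\,\PP(\tau=0)^{1/2}$.

\medskip
\noindent\emph{Proof of (ii).} Let $F_0(x)=V^{-\|\alpha\|_1}(x)_\alpha$, so that $\widehat{F_0}(u)=u^\alpha$. Part (i) applies to a constant multiple of $F=F_01_{\{|x/V-c(t)|<1\}}$. Suppose $|u-c(t)|\le qr\le\frac12$, and let $Y\sim\Po(\cdot\,;Vu^+)$. Note that $|u^+-c(t)|\le|u-c(t)|$. By \eqref{eq:norm}, the Cauchy--Schwarz inequality, and the Chernoff bound,
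\[
|\widehat F(u)-u^\alpha|\le W(u)\,\EE\big[F_0(Y);|Y/V-c(t)|\ge1\big]\le C_\alpha e^{Vq^2r^2/(2c_*)}e^{-\gamma_0V},
\]
where $\gamma_0>0$ depends on neither $r$ nor $\alpha$. For small $r$ this is exponentially small.

\medskip
\noindent\emph{Proof of (iii).} Before explosion, $\Pi(X_t-x)$ lies in $\Z^{d'}$ and vanishes only if $X_t=x$. Hence
\[
P(x,t)=\int_{[-\pi,\pi]^{d'}}e^{-\ii\theta\cdot x}\,\EE e^{\ii\theta\cdot X_t}\frac{d\phi}{(2\pi)^{d'}}.
\]
Part (i) applies to $F(x)=e^{-V|\theta|}e^{\ii\theta\cdot x}$, and the transform of $e^{\ii\theta\cdot x}$ is $\exp(V\sum_ju_j(e^{\ii\theta_j}-1))$. With $\gamma$ from (i), choose $\eta<\pi$ so that $|\theta|\le\gamma/2$ on $[-\eta,\eta]^{d'}$. This cube contributes the integral in the statement, with error at most $C(1+t)e^{-\gamma V/2}$.

On the closure of the remaining region $\phi\notin2\pi\Z^{d'}$. The vectors $\Pi\zeta_k$ generate $\Z^{d'}$, so some $\theta\cdot\zeta_k$ is not in $2\pi\Z$. Let $\mathcal K$ be the closure of the $c_*/2$-neighborhood of $c(I)$ in $\R^d$, and take $h\le t_0$ as in Lemma \ref{lem:fourier}. By Lemma \ref{lem:exit}, $X_{t-h}/V\in\mathcal K$ except with probability $C(1+t)e^{-\gamma V}$. The Markov property at time $t-h$ and Lemma \ref{lem:fourier} now give $|\EE e^{\ii\theta\cdot X_t}|\le C(1+t)e^{-\gamma V}$ on this region.
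\end{proof}

The theorems above keep Gardiner's equation and use no weights. Drummond \cite{Drummond} proposed instead to remove the boundary terms by changing the equation and weighting its paths, model by model. As a complement, we note that a weighted formula with no error exists for every network. Noises of this kind are used for bosons in \cite{CCD}. We make no claim about the variance of the formula. Here the volume can be absorbed into the parameters, so we take $V=1$.

\begin{prop}\label{prop:exact}
Consider any reaction network with $X_0\sim\Po(\cdot\,;\tilde c)$, and let $\kappa_\emptyset=\sum_{k:y_k=0}\kappa_k$. There is an explicit process $Z=(Z_0,\dots,Z_d)$ in $\CC^{d+1}$, solving a stochastic equation with affine coefficients, such that for all $x$ and all $t\ge0$,
\[
P(x,t)=e^{-\|\tilde c\|_1-\kappa_\emptyset t}\sum_{x_0\ge0}\EE\prod_{j=0}^d\frac{Z_j(t)^{x_j}}{x_j!}.
\]
\end{prop}

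\begin{proof}
Add copies of an inert species $S_0$ to the product complexes so that $\|y_k'\|_1\ge\|y_k\|_1$ for all $k$. This does not affect the original species. The operator $\kappa_\emptyset+\sum_k\kappa_kz^{y_k}(\partial^{y_k'}-\partial^{y_k})$ is then a sum of terms $\pm\kappa\,l_1(z)\cdots l_m(z)\,\partial_{j_1}\cdots\partial_{j_m}$, where $m\ge1$ and each $l_n$ is a coordinate or the constant $1$. Start $Z$ at $(0,\tilde c)$, and include the following for each term, with independent noises.
\begin{itemize}
\item If $m=1$, the drift $\pm\kappa\,l_1(Z)e_{j_1}$.
\item If $m=2$, the noise $\sqrt{\pm\kappa}\,(l_1(Z)e_{j_1}dw+l_2(Z)e_{j_2}d\bar w)$, where $w$ is a complex Brownian motion with $\langle w,\bar w\rangle_t=t$.
\item If $m\ge3$, jumps by $\sum_ne^{\ii\phi_n}l_n(Z)e_{j_n}$ at rate $2\kappa$, where $\phi\in[0,2\pi]^m$ has density proportional to $1\pm\cos(\phi_1+\dots+\phi_m)$.
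\end{itemize}
By It\^o's formula and Taylor expansion, the generator of $Z$ agrees with the operator on polynomials. The coefficients are affine and the jump rates are constant, so all moments of $Z$ are locally bounded in time. Dynkin's formula then shows that $e^{-\|\tilde c\|_1-\kappa_\emptyset t}\,\EE Z(t)^x/x!$, for $x\in\Z^{d+1}_{\ge0}$, solves the forward equation of the enlarged network with the right initial value. No reaction decreases $\|x\|_1$, so for each $n$ the equations with $\|x\|_1\le n$ form a closed finite linear system. The solution is therefore unique. Summing over $x_0$ gives the result.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with two models to which the DR condition does not apply. We then show that the exponential order in Theorem \ref{thm:main} cannot be improved.

\begin{example}
The network
\[
X\xrightleftharpoons[\ \kappa_2\ ]{\kappa_1}2Y,\qquad
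\emptyset\xrightleftharpoons[\ \kappa_4\ ]{\kappa_3}X,\qquad
\emptyset\xrightleftharpoons[\ \kappa_6\ ]{\kappa_5}Y
\]
has no nonconstant product-form Poisson solution for any rate constants \cite[Example 4.4]{ASY}. The only nonzero entry of $B$ is $B_{22}(u)=2(\kappa_1u_1-\kappa_2u_2^2)$, so \eqref{eq:sde} adds noise to the second rate equation only. On the orthant, $DA$ has nonnegative off-diagonal entries and $(2,1)DA=-(2\kappa_4,\kappa_6)$. The flow therefore contracts the norm $2|v_1|+|v_2|$ at rate $\min(\kappa_4,\kappa_6)$, and every solution converges to a linearly stable positive equilibrium. Also $\Gamma=\Z^2$. Theorem \ref{thm:long} thus gives the distribution with exponentially small error, over exponentially long times, for all rate constants and all $\tilde c\in\R^2_{>0}$. \hfill$\triangle$
\end{example}

\begin{example}
For $2X\to\emptyset$ with rate constant $\frac12$, equation \eqref{eq:sde} is $dU=-U^2dt+\ii V^{-1/2}U\,dw$. This is a standard test case for imaginary noise \cite{DFHK}. By It\^o's formula, $\frac d{dt}\log|U|=-\re U+\frac1{2V}$, so $\frac d{dt}|U|\le|U|^2+\frac{|U|}{2V}$. Hence $U$ is bounded by a constant on $[0,t]$ whenever
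\[
t<t_*=2V\log\Big(1+\frac1{2V\tilde c}\Big).
\]
Proposition \ref{prop:dual} with $\tau=\infty$ shows that \eqref{eq:PR} is exact for $t<t_*$, at every volume. However, $t_*\le1/\tilde c$ no matter how large $V$ is. Theorem \ref{thm:main} carries the representation past $t_*$, to any fixed time. \hfill$\triangle$
\end{example}

For binary networks and thin tubes there is a dichotomy. Either the DR condition holds and the error can be made zero, as in Remark \ref{rem:DR}, or the logarithm of the error is of exact order $-V$.

\begin{prop}
In the setting of Theorem \ref{thm:main}, suppose that the network is binary and that the DR condition fails at some time in $[0,t]$, where $t>0$. For every sufficiently small $r$ there is a $C$ such that the sum in \eqref{eq:main} is at least $\frac12e^{-CV}$ for all $V\ge1$.
\end{prop}

\begin{proof}
Binary networks are non-explosive, as shown in the proof of Theorem \ref{thm:finite}. By Remark \ref{rem:lower}, it suffices to bound $\PP(\tau\le t)$ from below. At some time $s\le t$ the symmetric matrix $B(c(s))$ is nonzero, so $g^TB(c(s))g=2$ for some $g\in\CC^d$. For small $r$, we then have $\re g^TB(u)g\ge1$ on the part of the tube above some interval $[s_1,s_2]\subset[0,t]$ with $s_1<s_2$. There $\sum_l(\re g^Tb_l)^2\ge\re\sum_l(g^Tb_l)^2\ge1$.

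Let $N$ be the increment over $[s_1\wedge\tau,s_2\wedge\tau]$ of the martingale part of $\re g^TU$, and let $\langle N\rangle$ be its quadratic variation. Then $|N|\le K$, because $U$ and its drift are bounded in the tube. On $\{\tau>t\}$ we have $\langle N\rangle\ge(s_2-s_1)/V$. For $z>0$,
\[
1=\EE e^{zVN-z^2V^2\langle N\rangle/2}\le e^{zKV}\Big(\PP(\tau\le t)+e^{-z^2V(s_2-s_1)/2}\Big).
\]
Choosing $z$ with $zK-z^2(s_2-s_1)/2\le-1$ gives the claim.
\end{proof}

\begin{example}
In general no mixture over bounded complex concentrations can do better, however it is constructed. Consider $X\to2X$ with rate constant $1$, and fix $t>0$. The descendants of one molecule have a geometric distribution, so
\[
\PP(X_t\ge m)\ge(1-e^{-\tilde c})(1-e^{-t})^m.
\]
On the other hand, $\sum_{x\ge m}|\Po(x;Vu)|\le e^{2VR}(eVR/m)^m$ for $|u|\le R$. If $m=\lceil KV\rceil$ with $K$ large, the second bound is less than half the first. Every mixture with respect to a subprobability measure on $\{|u|\le R\}$ therefore has error at least $e^{-CV}$, with $C$ depending on $R$, $t$, and $\tilde c$. \hfill$\triangle$
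\end{example}

\appendix

\section{Proofs of Lemmas \ref{lem:exp} and \ref{lem:exit}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
We list the contributions to $(\partial_t+\G_Y)E/E$. The time derivative gives $V(v^*S'v-2\re v^*SA(c(t)))$. For $Y=U$, the drift gives $2V\re v^*SA(u)$, and the diffusion gives
\[
\sum_l\big(2V(\re v^*Sb_l)^2+b_l^*Sb_l\big)\le K(Va^2|v|^2+a).
\]
For both processes, the jumps $\Delta$ satisfy $|\Delta|\le K/V$ and occur at total rate at most $KV$. A jump multiplies $E$ by $e^z$, where $z=2V\re v^*S\Delta+V\Delta^*S\Delta$. Since $|z|\le K(a|v|+a/V)\le2K$, we have
\[
e^z-1\le z+Kz^2\le2V\re v^*S\Delta+K(a^2|v|^2+a/V).
\]
Integrate this against the jump rates. The last term contributes at most $K(Va^2|v|^2+a)$. For $U$, the integral of $\Delta$ is zero. For $X/V$, which has no drift or diffusion term, it is $A(u)+O(1/V)$, and the $O(1/V)$ part contributes at most $Ka$. Adding the contributions proves the lemma.
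\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exit}]
Use Lemma \ref{lem:exp} with $S=a_0Q$ and $a=a_0q^2$, where $a_0>0$ is so small that $a\le1$ and $Ka^2q^2\le\omega a_0$. Write $E=e^z$ with $z\ge0$. By \eqref{eq:contract}, inside the tube of radius $r$,
\[
(\partial_t+\G_Y)E\le e^z(Ka-\omega z)\le C.
\]
At the starting time $E\le e^{a_0Vr^2/4}$, and at the exit time $E\ge e^{a_0Vr^2}$. By Dynkin's formula, the exit probability is at most $e^{-a_0Vr^2}(e^{a_0Vr^2/4}+Ct)$.
\end{proof}

\section{Proof of Lemma \ref{lem:analytic}}\label{app:B}

We solve the backward equation by perturbing around the deterministic flow, and stop the series after a number of terms proportional to $V$. Cauchy estimates on shrinking domains and optimal truncation are classical tools; see \cite{HJ} for exponential estimates of this kind in semiclassical dynamics. Throughout, $V$ is large.

Let $\Omega_s(r)=\{\xi\in\CC^d:|\xi-c(s)|_s<r\}$, and let $\Phi$ be the flow of $A$ on $\CC^d$. By \eqref{eq:contract}, if $r\le\rho_0$ and $s\le s'$, then $\Phi_{s'-s}$ maps $\Omega_s(r)$ holomorphically into $\Omega_{s'}(e^{-\omega(s'-s)}r)$. The polynomials $a_k(\xi)=\lambda_k(V\xi)/V$ equal $\kappa_k\xi^{y_k}+O(1/V)$ on bounded sets. Regard $\A$ as acting on functions of $\xi=x/V$, and define $\mathcal D$ by
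\[
\A g(\xi)=V\sum_ka_k(\xi)\big(g(\xi+\zeta_k/V)-g(\xi)\big)=A(\xi)\cdot\nabla g(\xi)+\mathcal Dg(\xi).
\]
For holomorphic $g$, Cauchy's estimates for $z\mapsto g(\xi+z\zeta_k)$ give
\begin{equation}\label{eq:cauchy}
\sup_{\Omega_s(r-\sigma)}|\mathcal Dg|\le\frac K{V\sigma^2}\sup_{\Omega_s(r)}|g|\qquad\text{for }K/V\le\sigma<r\le\rho_0.
\end{equation}

\noindent\emph{Step 1: one unit of time.} Put $\rho=\rho_0/2$, $\sigma_0=(1-e^{-\omega})\rho$, and $[f]_t=\sup_{\Omega_t(\rho)}|f-f(c(t))|$. For $s\in[t-1,t]\cap I$ and $0\le\sigma\le\sigma_0$, let
\[
D_s(\sigma)=\Omega_s\big((\rho-\sigma)e^{\omega(t-s)}\big).
\]
The flow maps $D_s(\sigma)$ into $D_{s'}(\sigma)$ for $s\le s'\le t$. Moreover, $D_s(\sigma_0)\supset\Omega_s(\rho/2)$ and $D_{t-1}(\sigma_0)=\Omega_{t-1}(\rho)$. Define
\[
g^0_s=f\circ\Phi_{t-s}-f(c(t)),\qquad g_s^{j+1}=\int_s^t(\mathcal Dg^j_{s'})\circ\Phi_{s'-s}\,ds'.
\]
Then $(\partial_s+A\cdot\nabla)g^0=0$ and $(\partial_s+A\cdot\nabla)g^{j+1}=-\mathcal Dg^j$. By \eqref{eq:cauchy} and induction, if $\sigma\ge K/V$ and $j\sigma\le\sigma_0$, then $g_s^j$ is holomorphic on $D_s(j\sigma)$ and satisfies
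\[
|g_s^j|\le[f]_t\Big(\frac K{V\sigma^2}\Big)^j\frac{(t-s)^j}{j!}
\]
there. Take $\sigma=\sigma_0/j$ and put $K_1=eK/\sigma_0^2$. For a small constant $\varepsilon_0>0$ and $1\le j\le n_0=\lfloor\varepsilon_0V\rfloor$, we obtain
\[
|g^j_s|\le[f]_t(K_1j/V)^j\le[f]_t2^{-j}\quad\text{on }D_s(\sigma_0).
\]
Since $(K_1j/V)^j\le(K_1/V)j2^{1-j}$, the sum over these $j$ is at most $4K_1[f]_t/V$.

Set $f_s=f(c(t))+\sum_{j=0}^{n_0}g_s^j$, so that $f_t=f$. Then
\begin{equation}\label{eq:step}
\sup_{D_s(\sigma_0)}|f_s|\le\sup_{\Omega_t(\rho)}|f|+\frac{4K_1}V[f]_t,\qquad
|(\partial_s+\A)f_s|=|\mathcal Dg_s^{n_0}|\le C2^{-n_0}[f]_t\ \text{ on }\Omega_s(\rho/4).
\end{equation}
If $t\ge1$, then $\Phi_1$ maps $\Omega_{t-1}(\rho)$ into $\Omega_t(e^{-\omega}\rho)$. The Schwarz lemma, applied on complex lines through $c(t)$, gives $|g^0_{t-1}|\le e^{-\omega}[f]_t$ on $\Omega_{t-1}(\rho)$. Also $g^0_{t-1}(c(t-1))=0$. Therefore
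\begin{equation}\label{eq:osc}
[f_{t-1}]_{t-1}\le\Big(e^{-\omega}+\frac{8K_1}V\Big)[f]_t\le\frac{1+e^{-\omega}}2[f]_t.
\end{equation}

\noindent\emph{Step 2: iteration.} Repeat Step 1 from the terminal values $f_{t-1},f_{t-2},\dots$ until time $0$ is reached. By \eqref{eq:osc}, the sum of the numbers $[f_{t-m}]_{t-m}$ is bounded independently of $t$ and $V$. By \eqref{eq:step}, we obtain holomorphic functions $f_s$, for $0\le s\le t$, that are continuous and piecewise $C^1$ in $s$ and satisfy
\[
|f_s|\le2\ \text{ on }\Omega_s(\rho/2),\qquad|(\partial_s+\A)f_s|\le Ce^{-\gamma V}\ \text{ on }\Omega_s(\rho/4).
\]
Start the chain at time $s$ from a state with $x/V\in\Omega_s(\rho/8)$. Apply Dynkin's formula to $f_{s'}(X_{s'}/V)$, stopped at time $t$ or on leaving the tube of radius $\rho/4$. The exit position lies in the tube of radius $\rho/2$, and Lemma \ref{lem:exit} bounds the exit probability. If there is no exit, then $f_t(X_t/V)=F(X_t)$. Hence
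\begin{equation}\label{eq:approx}
|P_{t-s}F(x)-f_s(x/V)|\le C(1+t)e^{-\gamma V}\qquad\text{for }x/V\in\Omega_s(\rho/8).
\end{equation}

\noindent\emph{Step 3: the polynomial $p$.} Fix $s$ and write $c=c(s)$. Choose $\rho_1>0$, independent of $s$, so that $\Omega_s(\rho/8)$ contains the polydisc $\|\xi-c\|_\infty\le\rho_1$. The Taylor coefficients $f_{s,\alpha}$ of $f_s$ at $c$ satisfy $|f_{s,\alpha}|\le2\rho_1^{-\|\alpha\|_1}$. Let $n=\lfloor\varepsilon V\rfloor$, where the small constant $\varepsilon\le\rho_1/(2e)$ will be restricted further below, and put
\[
p(x)=\sum_{\|\alpha\|_\infty\le n}f_{s,\alpha}(x/V-c)^\alpha,\qquad H=P_{t-s}F-p.
\]
The transform of $(x/V-c)^\alpha$ is $\prod_jm_{j,\alpha_j}(u_j)$, where $m_{j,l}(u_j)$ is the $l$th derivative at $z=0$ of $\exp(Vu_j(e^{z/V}-1)-c_jz)$. For $|z|\le V$, the exponent has modulus at most $|u_j-c_j||z|+|u_j||z|^2/V$. For $1\le l\le n$, Cauchy's estimate on $|z|=2el/\rho_1$ gives
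\[
|m_{j,l}(u_j)|\le\Big(\frac{\rho_1}{2e}\Big)^l\exp\left(l\left[\frac{2e|u_j-c_j|}{\rho_1}+\frac{4e^2\varepsilon|u_j|}{\rho_1^2}\right]\right).
\]
If $\|u-c\|_\infty\le\rho_1/(4e)$ and $\varepsilon$ is small, the bracket is at most one. Then $|m_{j,l}|\le(\rho_1/2)^l$, and so $|\widehat p(u)|\le2^{d+1}$.

Now let $s=0$. We always have $\|U_0\|_\infty\le2\|\tilde c\|_\infty$, so the same estimate gives $|\widehat p(U_0)|\le Ce^{K\varepsilon V}$ with $K$ independent of $\varepsilon$. By Hoeffding's inequality, $\PP(\|U_0-\tilde c\|_\infty>\rho_1/(4e))\le Ce^{-\gamma_0V}$, with $\gamma_0>0$ independent of $\varepsilon$. Thus $\EE|\widehat p(U_0)|^2\le C$ once $2K\varepsilon\le\gamma_0$.

\medskip
\noindent\emph{Step 4: the remainder $H$.} If $\|x/V-c\|_\infty\le\rho_1/2$, then $|f_s(x/V)-p(x)|\le C2^{-n}$. With \eqref{eq:approx}, this gives the required bound on $H(x)$. For general $x$, the inequality $\sum_{l\le n}w^l\le2e^{2nw}$, valid for $w\ge0$, gives $|H(x)|\le C\exp(2\varepsilon\|x-Vc\|_1/\rho_1)$. Hence, if $z\in(0,1]$ and $\varepsilon\le z\rho_1/4$, then for all $x$,
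\[
|H(x)|\le C(1+t)e^{-\gamma V}+C\exp\big(z\|x-Vc\|_1-zV\rho_1/4\big).
\]
Suppose $|u-c|\le\rho_1/(16d)$, and let $Y\sim\Po(\cdot\,;Vu^+)$. The Poisson moment generating function gives
\[
\EE e^{z\|Y-Vc\|_1}\le2^d\exp\big(V(z\rho_1/16+Kz^2)\big).
\]
Fix $z$ with $Kz\le\rho_1/16$, and then fix $\varepsilon$ satisfying all the restrictions above. We obtain $\EE|H(Y)|\le C(1+t)e^{-\gamma_1V}$ for some $\gamma_1>0$. By \eqref{eq:norm},
\[
|\widehat H(u)|\le C(1+t)\exp\Big(\frac{V|u-c|^2}{2c_*}-\gamma_1V\Big).
\]
The lemma follows with $\delta=\min(\rho_1/(16d),\sqrt{c_*\gamma_1})$. \qed

\section{Proof of Lemma \ref{lem:fourier}}\label{app:C}

We may take $V$ large. Put $\xi_0=x/V$, $\bar\zeta=\max_k|\zeta_k|$, and $\mu=\sum_k\kappa_k\xi_0^{y_k}(e^{\ii\theta\cdot\zeta_k}-1)$. By compactness, $\re\mu\le-2m$ for a constant $m>0$. With $a_k$ as in Appendix \ref{app:B}, every polynomial $g$ satisfies
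\[
\A(e^{\ii V\theta\cdot\xi}g)=e^{\ii V\theta\cdot\xi}(V\mu g+\mathcal Eg),
\]
where
\[
\mathcal Eg(\xi)=V\sum_ka_k(\xi)e^{\ii\theta\cdot\zeta_k}\big(g(\xi+\zeta_k/V)-g(\xi)\big)
+Vg(\xi)\sum_k\big(a_k(\xi)-\kappa_k\xi_0^{y_k}\big)(e^{\ii\theta\cdot\zeta_k}-1).
\]
Let $\|\cdot\|_{(r)}$ be the supremum norm on the complex ball of radius $r$ about $\xi_0$. Suppose that $1/V\le\rho\le1$, $\sigma\ge2\bar\zeta/V$, and $r+\sigma\le2\rho$. Cauchy's estimate gives
\[
\|\mathcal Eg\|_{(r)}\le K(\sigma^{-1}+V\rho)\|g\|_{(r+\sigma)},
\]
with $K$ independent of $\rho$. Fix $\rho\le\min(1,m/(2K))$ and let $n=\lfloor\rho V/(2\bar\zeta)\rfloor$. For $1\le j\le n$, applying the estimate $j$ times with $\sigma=\rho/j$ gives
\[
\frac{s^j}{j!}\|\mathcal E^j1\|_{(\rho)}\le\frac{(Ks)^j}{j!}\Big(\frac j\rho+V\rho\Big)^j\le\Big(\frac{2eKs}\rho\Big)^j+\frac{(mVs)^j}{j!}.
\]
Let $h$ be so small that $2eKh/\rho\le\frac12$ and $emVh/n\le\frac12$ for all large $V$. For $0\le s\le h$ define
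\[
w_s(\xi)=e^{\ii V\theta\cdot\xi+V\mu s}\sum_{j<n}\frac{s^j}{j!}\mathcal E^j1(\xi).
\]
On the real ball of radius $\rho$ about $\xi_0$, we have $|w_s|\le e^{-2mVs}(2+e^{mVs})\le3e^{-mVs}$. The sum telescopes under $\A-\partial_s$, so on the same ball
\[
\int_0^h\sup|(\A-\partial_s)w_s|\,ds\le\frac{h^n}{n!}\|\mathcal E^n1\|_{(\rho)}\le2\cdot2^{-n}.
\]
To leave the ball of radius $\rho/2$, the process $X/V$ must make at least $n$ jumps, at total rate at most $CV$. The probability that it does so by time $h$ is at most $(CVh)^n/n!$, which is at most $2^{-n}$ for small $h$. Apply Dynkin's formula to $w_{h-s}(X_s/V)$, stopped at this exit. Since $w_0(X_h/V)=e^{\ii\theta\cdot X_h}$, we obtain
\[
|\EE_xe^{\ii\theta\cdot X_h}|\le3e^{-mVh}+2\cdot2^{-n}+4\cdot2^{-n}\le Ce^{-\gamma V},
\]
as required. \qed

\end{document}
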